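\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\rn{\mathbb R^n}
\newcommand\eps{\varepsilon}
\newcommand\M{\operatorname{\mathcal M}}
\newcommand\osc{\operatorname{osc}}
\newcommand\dist{\operatorname{dist}}
\newcommand\av[1]{\langle #1\rangle}

\title[Sharp smoothing by the fractional maximal operator]
{Sharp smoothing properties of the fractional maximal operator on Besov and Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinnunen and Saksman, and later Heikkinen and Tuominen, found that fractional maximal operators smooth like Riesz potentials up to order one. We determine how far this continues for the classical centered operator $\M_\alpha$ in $\rn$. It raises the Besov or Triebel--Lizorkin smoothness of nonnegative functions from $s$ to $s+\alpha>1$ if $s+\alpha<1+1/p$ and $\alpha<n-(2n-1)/(2p)$, and neither bound can be increased. This is proved in every dimension when $\alpha<1$, and for every $\alpha$ when $n\ne2,3$. For $n=2,3$ and $\alpha\ge1$, a bounded interval of exponents $p$ remains open.
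\end{abstract}

\maketitle

\section{Introduction}
A supremum of averages is often more regular than one would expect. Kinnunen \cite{K} proved that the Hardy--Littlewood maximal operator preserves $W^{1,p}(\rn)$ for $p>1$, and Korry \cite{Ko} treated Besov and Triebel--Lizorkin spaces of smoothness below one. Kinnunen and Saksman \cite{KS} discovered that the fractional maximal operator
\[
\M_\alpha f(x)=\sup_{r>0}\frac{r^\alpha}{|B(x,r)|}\int_{B(x,r)}|f(y)|\,dy
\]
creates regularity: in particular, $\M_1$ maps $L^p$ to $\dot W^{1,p}$. Heikkinen and Tuominen \cite{HT} then showed, in doubling metric spaces, that a discrete variant of $\M_\alpha$ raises Besov and Triebel--Lizorkin smoothness from $s$ to $s+\alpha$ when $s+\alpha<1$. Beltran, Ramos and Saari \cite{BRS} brought Fourier analysis and local smoothing into the subject. For endpoint gradient bounds see \cite{CM}, \cite{Ku}, \cite{W1} and the recent \cite{OAI}, \cite{Lo}. All these results stop at smoothness one. The work beyond one that we know of concerns derivatives of integer order in dimension one, see \cite{W2}, \cite{LMPW}.

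The Riesz potential of order $\alpha$ gains $\alpha$ derivatives without any restriction. We ask exactly when $\M_\alpha$ does the same. Two new difficulties appear above smoothness one. Sublinearity no longer controls the relevant differences. Moreover, $\M_\alpha$ cannot be replaced by a comparable operator with a smoother kernel, because the sharp edge of the ball turns out to affect the answer.

Let $1<p<\infty$, $0<\alpha<n$, $s\ge0$ and
\[
\alpha_p=n-\frac{2n-1}{2p}.
\]
Our main results (Theorems \ref{thm:TL} and \ref{thm:B}) say that, on nonnegative functions,
\[
\M_\alpha\colon\dot F^s_{p,\infty}\to\dot F^{s+\alpha}_{p,1}
\qquad\text{and}\qquad
\M_\alpha\colon\dot B^s_{p,q}\to\dot B^{s+\alpha}_{p,q}
\]
if $s+\alpha<1$, or if
\begin{equation}\label{range}
s+\alpha<1+\frac1p\qquad\text{and}\qquad\alpha<\alpha_p.
\end{equation}
For $s=0$ we have the first mapping, with $L^p$ as the domain. When $n=2,3$ and $\alpha\ge1$, we need the additional assumption
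\begin{equation}\label{window}
p\notin(3/2,4)\ \text{ if }n=2,\qquad p\notin(3/2,2)\ \text{ if }n=3.
\end{equation}
Theorems \ref{thm:crease} and \ref{thm:cantor} show that both bounds in \eqref{range} are sharp, in every dimension. For example, if $n\ge4$ and $p\ge(2n+1)/(2n-2)$, then $\M_\alpha$ maps the nonnegative functions of the potential space $\dot H^{s,p}$ to $\dot H^{s+\alpha,p}$ precisely when $s+\alpha<1+1/p$. We do not settle the exponents excluded by \eqref{window}, nor the borderline cases $\alpha=\alpha_p$, $s+\alpha\ge1$ and $\alpha>\alpha_p$, $s+\alpha=1$.

The bound $1+1/p$ comes from creases and is familiar from the map $f\mapsto|f|$, see \cite{BM}, \cite{Os}. The bound $\alpha_p$ exceeds by $1/(2p)$ the gain $n-n/p$ which a single small bump allows in linear maximal estimates. The reason is that the radius may follow one singularity of $f$ as the center moves, so that it takes two singularities on the same sphere to make $\M_\alpha f$ concave. We use one of them to select a light cone and control the other by the energy flux through that cone. Pairs of singularities are also counted in the first order arguments of \cite{Ku}, \cite{OAI} and \cite{Lo}. To sum over scales, we use the fact that an average at an optimal radius is dominated by an oscillation, an idea which we take from \cite{W1}.

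\section{Preliminaries and notation}
The letters $C$ and $c$ stand for positive constants which may change from line to line. We write $a_-=\max\{-a,0\}$, $\av{g}_{t,E}=(|E|^{-1}\int_E|g|^t)^{1/t}$ and $\M=\M_0$. The average of $f$ over $B(x,r)$ is $A_rf(x)$, and
\[
\Delta_h^2w(x)=w(x+h)-2w(x)+w(x-h).
\]
We often use the following fact:
\begin{equation}\label{touch}
\text{if $w\ge w_0$ and $w(x)=w_0(x)$, then }\Delta_h^2w(x)\ge\Delta_h^2w_0(x).
\end{equation}

\subsection*{Function spaces}
For $k\in\mathbb Z$, let $\osc_kf(x)=\inf_P\av{f-P}_{1,B(x,2^{-k})}$, where $P$ runs over affine functions. For $0<s<2$, $1<p<\infty$ and $1\le q\le\infty$, set
\[
\|f\|_{\dot F^s_{p,q}}=\|(2^{ks}\osc_kf)_k\|_{L^p(l^q)},\qquad
\|f\|_{\dot B^s_{p,q}}=\|(2^{ks}\osc_kf)_k\|_{l^q(L^p)}.
\]
These are equivalent to the usual homogeneous seminorms, see \cite{D}, \cite{Se}, \cite{Tr}. In particular, $\dot F^s_{p,2}=\dot H^{s,p}$ and, for $w\in L^p$,
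\begin{equation}\label{diff}
\|w\|_{\dot B^s_{p,p}}^p\approx\int_{\rn}\|\Delta_h^2w\|_p^p\,\frac{dh}{|h|^{n+sp}}.
\end{equation}

\subsection*{One-sided second differences}
By \eqref{touch}, a supremum inherits only lower bounds for second differences. Below smoothness $1+1/p$, these suffice.

\begin{lemma}\label{onesided}
Let $w\in L^p$ and $0<\sigma<1+1/p$. There are constants $N$ and $C$, depending only on $\sigma$ and $p$, such that
\[
|h|^{-\sigma}\|\Delta_h^2w\|_p\le C\sum_{k\ge0}2^{-k}|N^kh|^{-\sigma}\|(\Delta^2_{N^kh}w)_-\|_p.
\]
Consequently, $\Delta_h^2w$ may be replaced by its negative part in \eqref{diff} with $s=\sigma$, and in $\sup_h|h|^{-\sigma}\|\Delta_h^2w\|_p$, at the cost of a constant.
\end{lemma}

\begin{proof}
We have $\Delta^2_{Nh}w=\sum_{|i|<N}(N-|i|)\Delta_h^2w(\cdot+ih)$. Since $\|\sum g_i\|_p^p\ge\sum\|g_i\|_p^p$ for $g_i\ge0$, it follows that
\[
\tfrac12N^{1+1/p}\|(\Delta_h^2w)_+\|_p\le\|\Delta^2_{Nh}w\|_p+N^2\|(\Delta_h^2w)_-\|_p.
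\]
Choose $N$ with $2N^{\sigma-1-1/p}\le1/2$ and iterate, using $\|\Delta^2_{N^kh}w\|_p\le4\|w\|_p$.
\end{proof}

\subsection*{The maximal function at a single scale}
Fix a smooth $0\le\chi\le1$ supported in $[1/2,4]$ with $\chi=1$ on $[1,2]$. Let $\omega(r)=\chi(r)r^{\alpha-n}/|B(0,1)|$ and
\[
Wf(x,r)=\omega(r)\int_{B(x,r)}f,\qquad Tf(x)=\max_{r\in\mathbb R}Wf(x,r),
\]
where $Wf=0$ for $r\notin[1/2,4]$. Since $B(x,r)\subset B(y,r+|x-y|)$, we have for $f\ge0$ and $|x-y|\le1$ that
\begin{equation}\label{lip}
|Tf(x)-Tf(y)|\le C|x-y|\int_{B(x,5)}f.
\end{equation}

\subsection*{Wavelets}
Fix an orthonormal wavelet basis of class $C^{n+6}$, with vanishing moments up to order $n+6$ and generators supported in $B(0,C_0)$, $C_0\ge1$, see \cite{Me}. For a wavelet $\psi$, a dyadic $\delta\le\delta_0$ and $y\in\delta\mathbb Z^n$, let $\psi_y=\delta^{-n}\psi((\cdot-y)/\delta)$. Here $\delta_0$ is a fixed dyadic number with $C_0\delta_0\le1/100$. Then
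\begin{equation}\label{atom}
W\psi_y(x,r)=\omega(r)H_y(x,r-|x-y|),\qquad
|\partial_x^a\partial_u^jH_y(x,u)|\le C\delta^{-j}
\end{equation}
for $|a|+j\le4$ and $1/4\le|x-y|\le5$, and $H_y(x,u)=0$ for $|u|>C_0\delta$. Indeed, $H_y(x,u)$ is the integral of $\psi(w)$ over the set where
\[
\delta^{-1}(|x-y-\delta w|-|x-y|)<u/\delta.
\]
The function on the left has bounded derivatives, and its $w$-gradient is close to a fixed unit vector, so it can be used as a coordinate.

\section{Waves on light cones}
The next lemma estimates $Wf$ along a cone $r=|x-z|+\tau$. It is essential that at least one derivative is tangential to the cone.

\begin{lemma}\label{trace}
Let $g=\sum_yc_y\psi_y$ be a finite sum at scale $\delta$, let $z\in\rn$, $|e|=1$, and set $G(x,\tau)=Wg(x,|x-z|+\tau)$. Let $1\le\kappa<\infty$ and $\theta=(n-1)(\kappa-2)_+$. If $i\ge1$, $i+j\le3$ and $0<L\le1/8$, then
\[
\int_{\rn}\sup_{|\tau|\le L}|\partial_e^i\partial_\tau^jG|^\kappa\,dx
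\le C\max\{L,\delta\}\,\delta^{-\theta-(i+j)\kappa}\sum_y|c_y|^\kappa.
\]
\end{lemma}

\begin{proof}
By the Sobolev inequality on $\tau$-intervals of length $\delta$, it suffices to prove
\begin{equation}\label{fixed}
\|\partial_e^i\partial_\tau^jG(\cdot,\tau)\|_\kappa\le C\delta^{(1-\theta)/\kappa-i-j}\|c\|_{l^\kappa}
\end{equation}
for $|\tau|\le1/4$, $i\ge1$ and $i+j\le4$. Note that $G(\cdot,\tau)$ is supported in $1/4\le|x-z|\le5$. We interpolate between three cases.

For $\kappa=\infty$, the bound $C\delta^{1-n-i-j}\|c\|_{l^\infty}$ follows from \eqref{atom}, since at most $C\delta^{1-n}$ wavelets meet a given sphere.

For $\kappa=1$, we may take $g=\psi_y$. Let $\varphi(x)=|x-z|-|x-y|$. By \eqref{atom} and the chain rule,
\[
|\partial_e^i\partial_\tau^jG|\le C\delta^{-i-j}(\delta+|\partial_e\varphi|)\mathbf 1_{\{|\varphi+\tau|\le C_0\delta\}}.
\]
On almost every line parallel to $e$, the function $\varphi$ has at most two intervals of monotonicity. Hence the integral over the line is at most $C\delta^{1-i-j}$, which gives \eqref{fixed}.

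Let $\kappa=2$. The averages $U=A_rg$ solve $U_{rr}+(n+1)r^{-1}U_r=\Delta U$. Their multiplier and its $r$-derivatives of order $l$ are $O((1+|\xi|)^{l-(n+1)/2})$ for $r\in[1/2,4]$. Also $\|g\|_{H^\beta}\le C\delta^{-\beta-n/2}\|c\|_{l^2}$ for $|\beta|\le n+4$. Let $\Box=\partial_r^2-\Delta$ and $w=\partial_{x,r}^aWg$, $|a|\le3$. Since $\Box Wg$ is a combination of $U$ and $U_r$, Plancherel's theorem gives
\[
\|w_r\|_{L^2(\mathbb R^{n+1})}+\|\Box w\|_{L^2(\mathbb R^{n+1})}\le C\delta^{-1/2-|a|}\|c\|_{l^2}.
\]
Integrate the identity $\partial_r(w_r^2+|\nabla w|^2)-2\operatorname{div}(w_r\nabla w)=2w_r\Box w$ over $\{r<\rho(x)\}$, where $\rho(x)=|x-z|+\tau$. As $|\nabla\rho|=1$, we obtain
\[
\int_{\rn}|\nabla[w(x,\rho(x))]|^2\,dx\le2\iint|w_r\Box w|\le C\delta^{-1-2|a|}\|c\|_{l^2}^2.
\]
By the Poincar\'e inequality, the same bound holds for $\int|w(x,\rho(x))|^2\,dx$. Finally, $\partial_e^{i-1}\partial_\tau^jG$ is a sum of functions $w(x,\rho(x))$ with $|a|\le i+j-1$, multiplied by smooth coefficients. This proves \eqref{fixed} for $\kappa=2$.
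\end{proof}

\section{Smoothing at a single scale}
In this section, $\kappa=2p-1$, $\theta=(n-1)(\kappa-2)_+$ and
\[
\gamma_p=\frac n{p'}+\frac{1-\theta}{2p}=\min\Big\{\alpha_p,\ 1+\frac{n-2}{2p}\Big\}.
\]
Thus $\gamma_p=\alpha_p$ if $p\le3/2$ or $n=1$. For a fixed $R\ge1$, we write
\[
\mathcal N_{s,p}(f)=\|f\|_{L^1(B(0,R+10))}+\sup_{k\ge0}2^{ks}\|\osc_kf\|_{L^p(B(0,R+10))}.
\]

\begin{theorem}\label{single}
Let $1<p<\infty$, $s\ge0$ and $1<\sigma<\min\{1+1/p,\,s+\gamma_p\}$. Then
\[
\|\Delta_h^2Tf\|_{L^p(B(0,R))}\le C|h|^\sigma\mathcal N_{s,p}(f),\qquad|h|\le1.
\]
\end{theorem}

\subsection*{Reductions}
Assume that $\mathcal N_{s,p}(f)=1$. Expand $f$ in scaling functions at scale $\delta_0$ and wavelets at scales $\delta\le\delta_0$, and keep the terms whose supports meet $B(0,R+5)$. This does not change $Tf$ in $B(0,R+1)$, and we call the new function $f$ again. Let $f_0$ be the sum of the scaling function terms. Since wavelets annihilate affine functions, the coefficients of the $\psi_y$ at scale $\delta$ satisfy
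\begin{equation}\label{coef}
\|c\|_{l^p}\le C\delta^{s+n/p'}.
\end{equation}
By H\"older's inequality, scale $\delta$ contributes at most $C\delta^{1/p'}$ to $\|Wf\|_\infty$. Hence we may assume that the expansion is finite, provided that our constants do not depend on its length.

Now $v=Tf\ge0$ is bounded and supported in a fixed ball. By \eqref{touch} and Lemma \ref{onesided},
\[
A=\sup_{h\ne0}|h|^{-\sigma}\|\Delta_h^2v\|_p<\infty,
\]
and we have to show that $A\le C$.

Fix a unit vector $e$ and a small $h>0$, and write $\Delta_h^2$ for $\Delta_{he}^2$. Let $\M^e$ be the noncentered maximal operator along lines parallel to $e$. Let $D$ be a large constant, and let $\bar v$ be the convolution of $v$ with an even mollifier at scale $Dh$. Then
\begin{equation}\label{Y}
Y=(Dh)^{-2}|v-\bar v|+\M^e(\partial_e^2\bar v)
\quad\text{satisfies}\quad\|Y\|_p\le CA(Dh)^{\sigma-2}.
\end{equation}
For $\Lambda\ge h^{\sigma-2}$, we shall estimate the measure of
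\[
E_\Lambda=\{x:\Delta_h^2v(x)<-\Lambda h^2,\ Y(x)\le\Lambda/100\}.
\]
On this set $v>0$. We denote by $r(x)$ the least radius with $v(x)=Wf(x,r(x))$. The notation $a\lessapprox b$ means $a\le C_D(\log1/h)^Cb$. Constants $C$ do not depend on $D$.

The scales $\delta<h^{3p'}$ and the coefficients smaller than $h^{3np'+3}$ form a remainder which contributes at most $h^2$ to $\|Wf\|_\infty$. Split the other wavelet terms into $J\le C(\log1/h)^2$ \emph{pieces} $f_\nu$. Each piece consists of $K=K_\nu$ wavelets of one type and one scale $\delta=\delta_\nu$, with coefficients $\mu/2<|c_y|\le\mu=\mu_\nu$. Set
\[
L_\nu=\max\{\delta,h\},\qquad b_\nu=\delta^{-\theta}K\Big(\frac{\mu}{\Lambda\delta L_\nu}\Big)^\kappa,\qquad\eta=\frac{c_1}{J+1},
\]
where $c_1$ is a small constant. Fix $\beta$ with $\sigma<\beta<\min\{2,s+\gamma_p\}$. By \eqref{coef}, $(K\mu^p)^2\le C\delta^{2p\beta-1+\theta}$. Since $1<\beta<2$, this gives
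\begin{equation}\label{count}
\frac{K\mu}{\Lambda L_\nu}\,b_\nu\le C\Big(\frac{\delta^{\beta-1}}{\Lambda L_\nu}\Big)^{2p}\le C\Big(\frac{h^{\beta-2}}{\Lambda}\Big)^{2p}.
\end{equation}
We say that the piece $\nu$ is \emph{light} at $x\in E_\Lambda$ if its wavelets $\psi_y$ satisfy
\begin{equation}\label{light}
\mu\,\#\{y:\big||x-y|-r(x)\big|\le\rho\}\le\eta\Lambda\rho^2\qquad\text{for all }\rho\ge L_\nu.
\end{equation}
Otherwise it is \emph{heavy} at $x$.

\subsection*{Optimal radii near one cone}
The following lemma is the main step. The point is that its bound contains the thickness $L$, even when the concavity is caused by pieces of much larger scale.

\begin{lemma}\label{shell}
Let $z\in\rn$, $h\le L\le1/8$ and $b\ge0$. Let $E=E(z,L,b)$ be the set of those $x\in E_\Lambda$ for which $|r(x)-|x-z||\le L$ and every piece with $b_\nu>b$ is light at $x$. If $D$ is large enough, then $|E|\lessapprox Lb$.
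\end{lemma}

\begin{proof}
Let $G$, $G_0$ and $G_\nu$ be obtained from $f$, $f_0$ and $f_\nu$ as in Lemma \ref{trace}, and let $\tau(x)=r(x)-|x-z|$. Throughout, $|\tau|\le L$. Call a piece \emph{retained} if $b_\nu\le b$, \emph{fine} if $\delta\le L$, and \emph{coarse} if $\delta>L$.

\emph{Step 1: fine retained pieces.} Let $Z$ be the set where, for some fine retained piece,
\[
\M^e\big(\sup_\tau|\partial_eG_\nu|\big)>\eta\Lambda L_\nu\quad\text{or}\quad
\M^e\big(\sup_\tau|\partial_e^2G_\nu|\big)>\eta\Lambda L_\nu/\delta.
\]
Since $\kappa>1$, Lemma \ref{trace} and the maximal theorem give $|Z|\lessapprox Lb$. For $x\notin Z$ and such a piece, we have
\begin{equation}\label{fine}
|G_\nu(x+ae,\tau)-G_\nu(x,\tau)|\le\eta\Lambda L|a|,\qquad
|\Delta_h^2G_\nu(x,\tau)|\le2\eta\Lambda h^2.
\end{equation}
The second bound uses the first derivative if $\delta<h$, and the second derivative if $\delta\ge h$.

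\emph{Step 2: pieces which are not retained.} Fix a line parallel to $e$, identify it with $\mathbb R$, and let $\nabla=(\partial_e,\partial_\tau)$. Let $x\in E$ be on the line, and let $\nu$ not be retained. By \eqref{atom} and \eqref{light},
\begin{equation}\label{small}
|\nabla^iG_\nu(a,\tau)|\le C\eta\Lambda\rho^2\delta^{-i},\qquad i=0,1,2,
\end{equation}
whenever $\rho\ge L_\nu$ and $|a-x|+|\tau-\tau(x)|\le4\rho$. If $\nu$ is fine, it follows that
\begin{equation}\label{fine2}
|G_\nu(x,\tau)|\le C\eta\Lambda L^2,\qquad|\Delta_h^2G_\nu(x,\tau(x))|\le C\eta\Lambda h^2.
\end{equation}
If $\nu$ is coarse, choose a cutoff $\chi_\nu$ on the line which equals $1$ within distance $\delta$ of the points of $E$ on the line, vanishes at distance $2\delta$ from them, and satisfies $|\chi_\nu^{(i)}|\le C\delta^{-i}$. By \eqref{small}, $|\nabla^2(\chi_\nu G_\nu)|\le C\eta\Lambda$ on $\mathbb R\times[-L,L]$.

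Let $P$ be the sum of $G_0$, the coarse retained $G_\nu$, and these functions $\chi_\nu G_\nu$. Let $S$ be the sum of the fine retained $G_\nu$. For $x\in E\setminus Z$ on the line, \eqref{touch} gives $\Delta_h^2G(x,\tau(x))<-\Lambda h^2$. If $c_1$ and $h$ are small, then \eqref{fine} and \eqref{fine2} imply
\begin{equation}\label{P}
|(G-P-S)(x,\tau)|\le C\Lambda L^2,\qquad\Delta_h^2P(x,\tau(x))\le-\tfrac12\Lambda h^2.
\end{equation}

\emph{Step 3: coarse retained pieces.} Let $\Gamma(a)=\operatorname{sgn}(a)(|a|-\eta\Lambda)_+$. Summing over the coarse retained pieces, set
\[
\xi=\sum\Gamma(\partial_e^2G_\nu),\qquad\zeta=\sum\Gamma(\partial_e\partial_\tau G_\nu).
\]
The second derivatives of $G_0$ are bounded, so for small $c_1$ and $h$,
\begin{equation}\label{approx}
|\partial_e^2P-\xi|+|\partial_e\partial_\tau P-\zeta|\le\Lambda/16.
\end{equation}
Moreover, $|\nabla\xi|+|\nabla\zeta|\le\vartheta(x)$, where
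\[
\vartheta(x)=(\eta\Lambda)^{1-\kappa}\sum_\varphi\sup_\tau|\varphi(x,\tau)|^{\kappa-1}\sup_\tau|\nabla\varphi(x,\tau)|
\]
and $\varphi$ runs over the functions $\partial_e^2G_\nu$ and $\partial_e\partial_\tau G_\nu$ above. By H\"older's inequality and Lemma \ref{trace},
\begin{equation}\label{theta}
\int_{\rn}\vartheta\lessapprox\sum_\nu\Lambda^{1-\kappa}\delta^{-\theta-2\kappa}K\mu^\kappa=\Lambda\sum_\nu b_\nu\lessapprox\Lambda b.
\end{equation}
If $I$ is an interval of the line and $|I|\ge L$, then $\xi$ and $\zeta$ oscillate by at most $C\int_I\vartheta$ on $I\times[-L,L]$. To see this, change $\tau$ at a point of $I$ where $\vartheta$ does not exceed its mean.

\emph{Step 4: counting points on the line.} Let $\Theta$ be the integral of $\vartheta$ over the line. Let $a_1<\dots<a_m$, $m\ge1$, be points of $E\setminus Z$ on the line with $a_{i+1}-a_i\ge DL$. We claim that
\begin{equation}\label{m}
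m\le C\Theta/\Lambda.
\end{equation}
By \eqref{P} and \eqref{approx}, $\xi\le-\Lambda/4$ somewhere. Since $\xi$ has compact support, $\Theta\ge\Lambda/4$. Thus we may assume that $m\ge3$. Write $\tau_i=\tau(a_i)$ and
\[
V_i=\frac{v(a_{i+1})-v(a_i)}{a_{i+1}-a_i},\qquad
P_i(\tau)=\frac{P(a_{i+1},\tau)-P(a_i,\tau)}{a_{i+1}-a_i}.
\]
Since $v(a_i)=G(a_i,\tau_i)\ge G(a_i,\tau)$ for all $\tau$, it follows from \eqref{fine} and \eqref{P} that
\begin{equation}\label{slopes}
P_i(\tau_i)-C\Lambda L\le V_i\le P_i(\tau_{i+1})+C\Lambda L.
\end{equation}
Fix $1<i<m$. Let $I=[a_{i-1},a_{i+1}]$, $\Theta_i=\int_I\vartheta$ and $\zeta_i=\zeta(a_i,0)$. By \eqref{P} and Step 3, on $I\times[-L,L]$ we have
\[
\partial_e^2P\le-\tfrac38\Lambda+C\Theta_i,\qquad
|\partial_e\partial_\tau P-\zeta_i|\le C(\Lambda+\Theta_i).
\]
Hence, for $j=i-1,i$,
\begin{equation}\label{tilt}
|P_j(\tau')-P_j(\tau)-\zeta_i(\tau'-\tau)|\le CL(\Lambda+\Theta_i).
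\end{equation}
Together with \eqref{slopes}, this gives
\begin{equation}\label{always}
\zeta_i(\tau_{i+1}-\tau_{i-1})\ge-CL(\Lambda+\Theta_i).
\end{equation}
If $\Theta_i\le c\Lambda$ with $c$ small, then $\partial_e^2P\le-\Lambda/4$ on $I\times[-L,L]$. In this case, \eqref{slopes} and \eqref{tilt} give
\[
V_i-V_{i-1}\le-\tfrac18\Lambda|I|+\zeta_i(\tau_{i+1}-\tau_{i-1})+C\Lambda L.
\]
On the other hand, $Y\le\Lambda/100$ at $a_{i-1},a_i,a_{i+1}$, and these points are $Dh$-separated. Comparing $v$ with $\bar v$, we obtain $|V_i-V_{i-1}|\le\Lambda|I|/16$. Since $|I|\ge2DL$, we conclude that $\zeta_i(\tau_{i+1}-\tau_{i-1})\ge\Lambda L$ if $D$ is large. If $\Theta_i>c\Lambda$, we use \eqref{always} instead. In both cases,
\[
\zeta_i(\tau_{i+1}-\tau_{i-1})\ge\Lambda L-CL\Theta_i.
\]
Sum over $i$. The function $\zeta(\cdot,0)$ has compact support and variation at most $\Theta$, and $|\tau_i|\le L$. Hence summation by parts bounds the sum of the left sides by $CL\Theta$. As $\sum\Theta_i\le2\Theta$, we obtain \eqref{m}.

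Choosing a maximal $DL$-separated set, we see that $E\setminus Z$ meets the line in a set of length at most $CDL\Theta/\Lambda$. The lemma follows from Fubini's theorem and \eqref{theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
There is a fixed finite set $\mathcal Z$ such that every $x\in E_\Lambda$ satisfies $|r(x)-|x-z||\le1/8$ for some $z\in\mathcal Z$. By Lemma \ref{shell} with $b=0$, almost every $x\in E_\Lambda$ has a heavy piece. Assign to $x$ a heavy piece $\nu$ with the largest $b_\nu$, and a number $\rho\ge L_\nu$ for which \eqref{light} fails. Every piece with a larger $b_{\nu'}$ is then light at $x$.

If $\rho\le1/16$, choose $L=2^iL_\nu\in[\rho,2\rho)$. Then $x\in E(y,L,b_\nu)$ for at least $\eta\Lambda L^2/(4\mu)$ of the $K$ wavelets $\psi_y$ of the piece. By Lemma \ref{shell} and Chebyshev's inequality, these points $x$ have total measure
\[
\lessapprox\sum_{L=2^iL_\nu}\frac{K\mu}{\Lambda L^2}\,Lb_\nu\lessapprox\frac{K\mu}{\Lambda L_\nu}\,b_\nu.
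\]
If $\rho>1/16$, then $K\mu\ge c\eta\Lambda$ and $x\in E(z,1/8,b_\nu)$ for some $z\in\mathcal Z$. This gives the same bound. Summing over $\nu$ and using \eqref{count}, we have
\[
|E_\Lambda|\lessapprox\min\{1,(h^{\beta-2}/\Lambda)^{2p}\}.
\]
Integration against $\Lambda^{p-1}\,d\Lambda$ and \eqref{Y} now give
\[
h^{-2}\|(\Delta_h^2v)_-\|_p\le Ch^{\sigma-2}+CA(Dh)^{\sigma-2}+C_D(\log1/h)^Ch^{\beta-2}.
\]
For $h$ bounded away from zero, we use the boundedness of $v$. Since $\beta>\sigma$, Lemma \ref{onesided} yields $A\le CD^{\sigma-2}A+C_D$. As $\sigma<2$, a large $D$ allows us to absorb the first term.
\end{proof}

From now on, we call $(s,\alpha,p)$ \emph{admissible} if $s\ge0$, $0<\alpha<n$, $1<p<\infty$, and either $s+\alpha<1$ or \eqref{range} holds. In the latter case we also require \eqref{window} if $n\in\{2,3\}$ and $\alpha\ge1$.

\begin{corollary}\label{local}
Let $(s,\alpha,p)$ be admissible and $\sigma=s+\alpha$. There are $1<p_1<p<t$, $\sigma<\sigma_1<1+1/t$ and $0\le s_1\le s$, with $s_1<s$ if $s>0$, such that
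\[
\|(\Delta_h^2Tf)_-\|_{L^t(B(0,R))}\le C|h|^{\sigma_1}\mathcal N_{s_1,p_1}(f)
\]
for all $f\ge0$ and $|h|\le1$.
\end{corollary}

\begin{proof}
If $\sigma<1$, use \eqref{lip}. Let $\sigma\ge1$. By \eqref{lip}, a bound with an exponent $\sigma_0>1$ in $L^{p_0}$ implies one with the exponent $1+(\sigma_0-1)p_0/t$ in $L^t$, $t>p_0$. If $\alpha<\gamma_p$, the claim thus follows from Theorem \ref{single}, with $s_1$ close to $s$ and $p_1,t$ close to $p$.

The only admissible cases with $\alpha\ge\gamma_p$ have $n=3$, $p\ge p_0=2$, or $n=2$, $p\ge p_0=4$. In these cases,
\[
\big\|\sup_r|Wg(\cdot,r)|\big\|_{p_0}\le C_\eps\|g\|_{H^{\eps-1-1/p_0,\,p_0}},\qquad\eps>0.
\]
This is the Sobolev inequality in $r$, combined with Plancherel's theorem for $n=3$, and with the local smoothing estimate $\|e^{ir\sqrt{-\Delta}}g\|_{L^4(\mathbb R^2\times[1/2,4])}\le C_\eps\|g\|_{H^{\eps,4}}$ of \cite{GWZ} for $n=2$. By \eqref{coef}, the localized wavelet expansion $\tilde f$ of $f$ is bounded in $H^{-\eps,p_0}$ by $C\mathcal N_{0,p_1}(f)$ if $p_1$ is close to $p$. Taking $g=\Delta_h^2\tilde f$ and using \eqref{touch}, we obtain the exponent $\sigma_0=1+1/p_0-2\eps$ in $L^{p_0}$. This suffices for small $\eps$ and $t$ close to $p$.
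\end{proof}

\section{Besov and Triebel--Lizorkin spaces}
Let $(s,\alpha,p)$ be admissible, let $\sigma=s+\alpha$, and take $s_1,p_1,t,\sigma_1$ from Corollary \ref{local}. Let $f\ge0$ be locally integrable with $\M_\alpha f\not\equiv\infty$. Set
\[
v_j=\sup_{r>0}\chi(2^jr)r^\alpha A_rf,\qquad u_j=\sup_{i\le j}v_i,\qquad d_j=u_j-u_{j-1}\ge0.
\]
The number $c_\infty=\limsup_{r\to\infty}r^\alpha A_rf(x)$ is finite and independent of $x$, and
\[
\M_\alpha f=c_\infty+\sum_{j\in\mathbb Z}d_j\qquad\text{in }L^1_{\rm loc}.
\]
Let $\mathcal A_j$ be the family of dyadic cubes of side $2^{-j}$ on which $d_j\not\equiv0$. If $d_j(x)>0$, then there is $r\in[2^{-j-1},2^{2-j}]$ such that
\begin{equation}\label{opt}
\rho^\alpha A_\rho f(x)<u_j(x)\le r^\alpha A_rf(x)\qquad\text{for all }\rho\ge2^{1-j}.
\end{equation}
With a large constant $k_0=k_0(n)$, define
\[
g_j=2^{j(s-s_1)}\sup_{k\ge j-k_0}2^{ks_1}\osc_kf,\qquad G_j=(\M g_j^{p_1})^{1/p_1}.
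\]
Both main results follow from the next estimate.

\begin{theorem}\label{main}
There is $\eps>0$ such that, for all $\phi\ge0$ and $k\in\mathbb Z$,
\[
\int\phi\,2^{k\sigma}\osc_k\M_\alpha f\le C\sum_{i\in\mathbb Z}2^{-\eps|k-i|/2}\sum_{Q\in\mathcal A_i}|Q|\inf_Q(G_i\Psi),
\]
where $\Psi=(\M(\M\phi)^{t'})^{1/t'}$.
\end{theorem}

\begin{proof}
Let $Q\in\mathcal A_j$, $b_Q=\inf_QG_j$, and take $x\in Q$ with $d_j(x)>0$. With $\rho=2^{3-j}$, \eqref{opt} gives $A_\rho f(x)\le2^{-\alpha}A_rf(x)$. An affine function has equal averages over concentric balls, so
\[
A_rf(x)\le C\big(A_rf(x)-A_\rho f(x)\big)\le C\osc_{j-3}f(x)\le C2^{-js}b_Q.
\]
Using \eqref{opt} again, we obtain for each fixed $\lambda\ge1$ that
\begin{equation}\label{size}
\sup_{\lambda Q}u_j+2^{-j\alpha}\av{f}_{1,\lambda Q}\le C_\lambda2^{-j\sigma}b_Q.
\end{equation}
Hence Corollary \ref{local}, rescaled, gives
\[
\av{(\Delta_h^2v_j)_-}_{t,Q}\le C2^{-j\sigma}b_Q(2^j|h|)^{\sigma_1},\qquad|h|\le2^{-j}.
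\]
Fix $0<\eps<\min\{\sigma,\sigma_1-\sigma\}$ and $\sigma'=\sigma+\eps$. The function
\[
S_j(x)=\mathbf 1_{\{d_j>0\}}(x)\,2^{-j\eps}\Big(\int_{|h|\le2^{-j}}(\Delta_h^2v_j(x))_-^t\,\frac{dh}{|h|^{n+\sigma't}}\Big)^{1/t}
\]
vanishes outside the cubes of $\mathcal A_j$, and on these it satisfies
\begin{equation}\label{S}
\av{S_j}_{t,Q}\le Cb_Q.
\end{equation}

Let $w=u_j$ or $w=u_{j-1}$. If $w(x)=c_\infty$, then $\Delta_h^2w(x)\ge0$. Otherwise $w(x)=v_i(x)$ for some $i\le j$ with $v_i\le w$ and $d_i(x)>0$. By \eqref{touch},
\begin{equation}\label{concave}
\Big(\int_{|h|\le2^{-j}}(\Delta_h^2w(x))_-^t\,\frac{dh}{|h|^{n+\sigma't}}\Big)^{1/t}\le\sum_{i\le j}2^{i\eps}S_i(x).
\end{equation}
For $Q\in\mathcal A_j$, set
\[
a_Q=b_Q+\sum_{i\le j}2^{(i-j)\eps}\av{S_i}_{t,7Q}.
\]
Take a smooth $0\le\zeta\le1$ with $\zeta=0$ on $5Q$, $\zeta=1$ outside $7Q$ and $|\nabla^2\zeta|\le C4^j$. The function $\tilde w=(w-\zeta\sup_{9Q}u_j)_+\mathbf 1_{9Q}$ equals $w$ on $5Q$ and vanishes outside $7Q$. By \eqref{touch}, \eqref{size}, \eqref{concave} and Lemma \ref{onesided},
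\[
\|\tilde w\|_{\dot B^{\sigma'}_{t,t}}\le C2^{j\eps}|Q|^{1/t}a_Q.
\]
Therefore
\[
\av{2^{k\sigma}\osc_kd_j}_{t,3Q}\le C2^{(j-k)\eps}a_Q,\qquad k\ge j.
\]
For these $k$, $\osc_kd_j$ vanishes outside the cubes $3Q$, $Q\in\mathcal A_j$. For $k<j$, we use $\osc_kd_j\le A_{2^{-k}}d_j$ and \eqref{size}. In both cases,
\[
\int\phi\,2^{k\sigma}\osc_kd_j\le C2^{-\eps|k-j|}\sum_{Q\in\mathcal A_j}|Q|\,a_Q\av{\M\phi}_{t',3Q}.
\]
For $i\le j$, split $S_i$ over the cubes $Q'\in\mathcal A_i$. H\"older's inequality and \eqref{S} give
\[
\sum_{Q\in\mathcal A_j}|Q|\av{S_i}_{t,7Q}\av{\M\phi}_{t',3Q}\le C\sum_{Q'\in\mathcal A_i}|Q'|\,b_{Q'}\av{\M\phi}_{t',11Q'}.
\]
The last average is at most $C\inf_{Q'}\Psi$. The claim follows by summing over $j$.
\end{proof}

\begin{theorem}\label{thm:TL}
Let $(s,\alpha,p)$ be admissible. Then
\[
\|\M_\alpha f\|_{\dot F^{s+\alpha}_{p,1}}\le C\|f\|_{\dot F^s_{p,\infty}}
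\]
for all $f\ge0$ with $\M_\alpha f\not\equiv\infty$. If $s=0$, the right side is to be read as $C\|f\|_p$.
\end{theorem}

\begin{proof}
Let $Q_0$ be a dyadic cube of side $2^{-i}$, and let $Q\in\mathcal A_j$, $Q\subset Q_0$, $j>i$. By \eqref{opt} with $\rho=5\sqrt n\,2^{-i}$,
\[
|Q|\av{f}_{1,5Q_0}<C2^{(i-j)\alpha}\int_{9Q}f.
\]
The cubes $9Q$ have bounded overlap and lie in $5Q_0$. Summing over $Q$ and $j$, we see that the cubes of $\bigcup_j\mathcal A_j$ contained in $Q_0$ have total measure at most $C|Q_0|$. Considering level sets, we obtain
\[
\sum_j\sum_{Q\in\mathcal A_j}|Q|\inf_QH\le C\int H\qquad\text{for all }H\ge0.
\]
Now $G_j\le CG$, where $G=(\M g^{p_1})^{1/p_1}$ and $g=\sup_k2^{ks}\osc_kf$. Summing Theorem \ref{main} over $k$ gives
\[
\int\phi\sum_k2^{k\sigma}\osc_k\M_\alpha f\le C\int G\Psi\le C\|g\|_p\|\phi\|_{p'},
\]
because $p_1<p$ and $t'<p'$. This proves the claim. If $s=0$, note that $g\le\M f$.
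\end{proof}

\begin{theorem}\label{thm:B}
Let $(s,\alpha,p)$ be admissible, $s>0$ and $1\le q\le\infty$. Then
\[
\|\M_\alpha f\|_{\dot B^{s+\alpha}_{p,q}}\le C\|f\|_{\dot B^s_{p,q}}
\]
for all $f\ge0$ with $\M_\alpha f\not\equiv\infty$.
\end{theorem}

\begin{proof}
The inner sum in Theorem \ref{main} is at most $\int G_i\Psi\le C\|g_i\|_p\|\phi\|_{p'}$. Hence
\[
2^{k\sigma}\|\osc_k\M_\alpha f\|_p\le C\sum_i2^{-\eps|k-i|/2}\|g_i\|_p.
\]
Also $\|g_i\|_p\le\sum_{k\ge i-k_0}2^{(i-k)(s-s_1)}2^{ks}\|\osc_kf\|_p$, where $s_1<s$. The claim follows from Young's inequality for sequences.
\end{proof}

\section{Sharpness}
In this section $n\ge1$, $0<\alpha<n$, $1<p<\infty$, $s\ge0$ and $\sigma=s+\alpha<2$. We use the following observation. Suppose that $u$ is $C$-Lipschitz on $B(x_0,2|h|)$ and $|\Delta_h^2u(x_0)|\ge c|h|$. Then $|\Delta_h^2u|\ge c|h|/2$ on a ball of radius comparable to $|h|$. Since $\Delta_h^2$ annihilates affine functions,
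\begin{equation}\label{lower}
\osc_ku\ge c'|h|\quad\text{on }B(x_0,|h|),\qquad\text{if }4|h|\le2^{-k}<8|h|.
\end{equation}
In both examples below, the optimal radii are bounded away from zero in the region considered. Thus $\M_\alpha f$ is Lipschitz there, as in \eqref{lip}.

\begin{theorem}\label{thm:crease}
There is $0\le f\in C_c^\infty(\rn)$ such that, for $\sigma\ge1+1/p$, the function $\M_\alpha f$ belongs to no $\dot F^\sigma_{p,q}$, and to no $\dot B^\sigma_{p,q}$ except possibly $\dot B^{1+1/p}_{p,\infty}$.
\end{theorem}

\begin{proof}
Let $f=f_1+af_2$, where $f_1,f_2\ge0$ are nonzero, smooth and radial, with supports in $B(0,1)$ and $\{R<|y|<2R\}$. For large $R$, we have $\M_\alpha f=\max\{w_1,w_2\}$ in $B(0,4)$, where
\[
w_1=\M_\alpha f_1,\qquad w_2=\sup_{r\ge R/2}r^\alpha A_rf.
\]
By continuity, we can choose $a>0$ so that $w_1=w_2$ on $\{|x|=3\}$.

Let $x=3e$, $|e|=1$, and let $h>0$ be small. An optimal radius $r$ for $w_1(x)$ lies in $[2,4]$, and $B(x-he,r-h/2)\supset B(x,r)\cap B(0,1)$. Hence $w_1(x-he)\ge(1+ch)w_1(x)$. Enlarging radii by $h$, we also have $w_2(x+he)\ge(1-Ch/R)w_2(x)$. If $R$ is large, it follows that $\Delta_{he}^2\M_\alpha f(x)\ge ch$. By \eqref{lower}, $\osc_k\M_\alpha f\ge c2^{-k}$ within distance $2^{-k-3}$ of the sphere for all large $k$. This implies the claim.
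\end{proof}

\begin{theorem}\label{thm:cantor}
If $\sigma>1$ and $\alpha>\alpha_p$, then there is no constant $C$ such that
\[
\|\M_\alpha f\|_{\dot B^\sigma_{p,\infty}}\le C\|f\|_{\dot B^s_{p,1}}
\]
for all $0\le f\in C_c^\infty(\rn)$. If $s=0$, the same is true with $\|f\|_p$ on the right.
\end{theorem}

\begin{proof}
We place mass along two Cantor sets of dimension almost $1/2$ whose difference set has dimension almost $1$. Fix a large integer $m$, let $N=2m^2$, and then fix a small $\eps>0$. For $l\ge1$, let $h=\eps N^{-l}/8$ and
\[
\mathcal C=\Big\{\eps\sum_{i=1}^la_iN^{-i}:a_i\in\{0,\dots,m-1\}\Big\},\qquad\mathcal C'=m\,\mathcal C.
\]
Both sets lie in $[0,\eps]$. Suppose that $(b,b')$ and $(c,c')$ are distinct points of $\mathcal C\times\mathcal C'$, and set $\Delta=(b-b')-(c-c')$. If their digits first differ at place $i$, then $|\Delta|\ge\eps N^{-i}/2$. Hence
\begin{equation}\label{digits}
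|\Delta|\ge4h,\qquad|b-c|+|b'-c'|\le4N|\Delta|.
\end{equation}

\emph{The function.} Give $0\in\mathcal C$ the weight $w_0=1/(n-\alpha)$, and give every other $c\in\mathcal C$ a weight equal to its distance from the preceding point. Fix $0<\lambda\le1/8$ with $2\lambda w_0\le\eps$. For a point $c$ of weight $w$, let $r_j=\lambda2^{-j}w$, and let $J\ge1$ be minimal with $16r_J\le h$. For $1\le j\le J$, place a standard nonnegative bump on the ball $B((1+c-2r_j)e_1,r_j)$. Its mass is $2^{-j}w$ if $j<J$, and $2^{1-J}w$ if $j=J$, so the total mass is $w$. Do the same for $\mathcal C'$, with $-e_1$ in place of $e_1$. Let $f$ be the sum of all the bumps.

Each Cantor set has at most $C\rho^{-1/2}$ gaps of length at least $\rho$. Thus $f$ contains at most $C\rho^{-1/2}$ bumps of radius about $\rho$. They have bounded overlap and height at most $C\rho^{1-n}$, and their sum has norm at most $C\rho^{1-n+n/p-s-1/(2p)}=C\rho^{1-s-\alpha_p}$. All radii are at least a constant times $h$. Therefore
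\begin{equation}\label{normf}
\|f\|_{\dot B^s_{p,1}}\le Cl\max\{1,h^{1-s-\alpha_p}\},
\end{equation}
with $C$ independent of $l$. If $s=0$, the same bound holds for $\|f\|_p$.

\emph{The mass of a ball.} Let $x=(x_1,x')$ with $|x_1|,|x'|\le\eps$. Only radii with $|r-1|\le4\eps$ matter for $\M_\alpha f(x)$. Such a ball $B=B(x,r)$ meets the first axis in an interval $(-1-u',1+u)$, where $u-u'=2x_1$ and $|u|,|u'|\le6\eps$. Let $\rho=1+(u+u')/2$, so that $r^2=\rho^2+|x'|^2$.

The $j$th bump of $c\in\mathcal C$ lies in $B$ if $u\ge c$, and misses $B$ if $u\le c-4r_j$. The bumps of $c$ with index at least $j$ have total mass at least $16r_j$. Hence, if $u<c$, then $B$ misses at least $\min\{w,2(c-u)\}-h/2$ of the mass belonging to $c$, and it misses all of it when $c-u\ge w$. It follows that the mass of $B$ on the right side is at most $w_0+u-\dist(u,\mathcal C)+h/2$, and equals $w_0+u$ if $u\in\mathcal C$. The left side is similar. Set
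\[
d=\dist(u,\mathcal C)+\dist(u',\mathcal C'),\qquad
\Phi(\rho)=2(w_0+\rho-1)(\rho^2+|x'|^2)^{(\alpha-n)/2}.
\]
We have shown that
\begin{equation}\label{mass}
r^{\alpha-n}\int_Bf\le\Phi(\rho)-r^{\alpha-n}(d-h),
\end{equation}
and that the left side equals $\Phi(\rho)$ if $d=0$. By the choice of $w_0$, $|\Phi'|\le C\eps$ in our range of $\rho$ and $x'$, with $C=C(n,\alpha)$.

\emph{Second differences.} Let $(c,c')\in\mathcal C\times\mathcal C'$, $x_1=(c-c')/2$ and $\rho_0=1+(c+c')/2$. Then $|B(0,1)|\M_\alpha f(x)\ge\Phi(\rho_0)$. Consider now any ball centered at $x\pm he_1$ with $|r-1|\le4\eps$. Let $b\in\mathcal C$ and $b'\in\mathcal C'$ be nearest to its parameters $u$ and $u'$. By \eqref{digits},
\[
d\ge|\Delta\mp2h|\ge\max\{2h,|\Delta|/2\},\qquad
2|\rho-\rho_0|\le d+4N|\Delta|\le9Nd.
\]
If $\eps$ is small in terms of $N$, the right side of \eqref{mass} is therefore at most
\[
\Phi(\rho_0)+C\eps Nd-d/4\le\Phi(\rho_0)-h/4.
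\]
Thus $\Delta_{he_1}^2\M_\alpha f(x)\le-h/(2|B(0,1)|)$ for all $|x'|\le\eps$ and for $m^{2l}$ values of $x_1$, which are $2h$-separated. Since $m^{2l}h=2^{-l}\eps/8$, \eqref{lower} gives
\[
\|\M_\alpha f\|_{\dot B^\sigma_{p,\infty}}\ge C^{-1}h^{1-\sigma}2^{-l/p}.
\]
Dividing by \eqref{normf}, we obtain a ratio of at least $C^{-1}l^{-1}2^{-l/p}N^{l\gamma}$, where $\gamma=\min\{\sigma-1,\alpha-\alpha_p\}>0$. If $m$ was chosen so that $N^\gamma>2$, this tends to infinity with $l$.
\end{proof}

Since $\dot B^s_{p,1}\subset\dot F^s_{p,q}\subset\dot B^s_{p,\infty}$, Theorem \ref{thm:cantor} applies to both scales and to every $q$.

\end{document}
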